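\documentclass[a4paper,12pt]{amsart}
\usepackage[margin=1.3in]{geometry}
\usepackage{amsfonts,amssymb,amsmath,amsthm}
\usepackage{hyperref}

\DeclareMathOperator{\PSL}{PSL}
\DeclareMathOperator{\SL}{SL}
\DeclareMathOperator{\inj}{inj}
\DeclareMathOperator{\supp}{supp}

\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Cs}{\C^{*}}
\newcommand{\Chat}{\widehat{\C}}
\newcommand{\Hspace}{\mathbb{H}^3}
\newcommand{\M}{\mathcal{M}}
\newcommand{\hull}{\mathcal{C}}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem*{mainagain}{Theorem \ref{thm_main}}

\numberwithin{equation}{section}

\begin{document}

\pagestyle{plain}
\title{Horospherical measure rigidity for finitely generated Kleinian groups via tangent measures}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
	Let $\Gamma<\PSL_2(\C)$ be discrete, finitely generated and Zariski dense. Landesberg proved that every non-trivial horospherically invariant ergodic Radon measure on $\PSL_2(\C)/\Gamma$ is quasi-invariant under the diagonal group. We give a short proof of this theorem. The theorem of Landesberg and Lindenstrauss, and the ratio ergodic theorem behind it, are replaced by a single blow-up at a Lebesgue point. As in the original proof, the geometric input comes from the Ahlfors finiteness theorem and from Canary's bound on the injectivity radius in the convex core of a tame manifold.
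\end{abstract}

\maketitle

\section{Introduction}

Let $G=\PSL_2(\C)$ act on the upper half-space $\Hspace=\C\times(0,\infty)$ and on its boundary $\Chat=\C\cup\{\infty\}$, and let $\Gamma<G$ be a Kleinian group, that is, a discrete subgroup. This note concerns the ergodic invariant Radon measures (e.i.r.m.) for the action on $G/\Gamma$ of the horospherical group
\[ U=\left\{\begin{pmatrix}1&z\\0&1\end{pmatrix}: z\in\C\right\}. \]

For geometrically finite $\Gamma$ these measures were classified by Burger \cite{Burger}, Roblin \cite{Roblin} and Winter \cite{Winter}. For geometrically infinite groups the central question is whether they are quasi-invariant under the normalizer of $U$, since they then come from conformal measures on the boundary. Sarig \cite{Sarig2004,Sarig2010} proved the analogous quasi-invariance for large classes of surfaces. Landesberg and Lindenstrauss \cite{LL} found a criterion for it in every dimension, phrased in terms of geometric limits along geodesic rays. Landesberg \cite{Landesberg} verified this criterion for finitely generated Kleinian groups by means of the Tameness Theorem. We give a proof of his result which does not use \cite{LL}, or any ergodic theorem.

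\subsection{Statement of the main theorem}
The orbit $Ug\Gamma$ is said to be \emph{based} at $g^{-1}\infty\in\Chat$, a point defined up to the action of $\Gamma$. A $U$-e.i.r.m.\ is \emph{trivial} if it is carried by one proper $U$-orbit, based either outside the limit set or at a parabolic fixed point. The normalizer of $U$ is $N_G(U)=MAU$, where $MA$ is the group of diagonal matrices. Zariski density refers to $G$ as a real algebraic group.

\begin{thm}[Landesberg \cite{Landesberg}]\label{thm_main}
	If $\Gamma<G$ is a finitely generated Zariski dense Kleinian group, then every $U$-e.i.r.m.\ on $G/\Gamma$ is trivial or $N_G(U)$-quasi-invariant.
\end{thm}

\subsection{$MA$-quasi-invariance}\label{subsec_linear}
We use the classical duality with the linear action on $V=\C^2\smallsetminus\{0\}$. Whenever a subgroup of $G$ acts on $V$, we mean its preimage in $\SL_2(\C)$. Let $\pi:V\to\Chat$ be the map $\pi(v)=v_1/v_2$.

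The map $g\mapsto g^{-1}e_1$ identifies $U\backslash\SL_2(\C)$ with $V$. It turns right translations into linear maps, and left translations by diagonal matrices into multiplications by scalars. The lift to $\SL_2(\C)$ of a $U$-invariant Radon measure $\mu$ on $G/\Gamma$ has the form $du\,dm$, where $du$ is Haar measure on $U$ and $m$ is a $\Gamma$-invariant Radon measure on $V$. Under this correspondence:
\begin{itemize}
	\item $\mu$ is $U$-ergodic if and only if $m$ is $\Gamma$-ergodic;
	\item $\mu$ is $MA$-quasi-invariant if and only if $m$ is $\Cs$-quasi-invariant;
	\item a locally finite orbit $\Gamma v$ corresponds to a proper $U$-orbit based at $\pi(v)$.
\end{itemize}

Closed subgroups $\Gamma_n<G$ \emph{converge geometrically} to $\Sigma$ if every element of $\Sigma$ is the limit of a sequence $g_n\in\Gamma_n$, and every accumulation point of any sequence $g_n\in\Gamma_n$ lies in $\Sigma$. Any sequence of closed subgroups has a subsequence converging to a closed subgroup. For $\xi\in\C$ and $r>0$ put
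\[ T_{\xi,r}(z)=(z-\xi)/r . \]
Call $\xi\in\C$ \emph{good} for $\Gamma$ if, for some $r_n\to0$, the groups $T_{\xi,r_n}\Gamma T_{\xi,r_n}^{-1}$ converge geometrically to a discrete group whose limit set is not contained in a circle of $\Chat$.

\begin{thm}\label{thm_criterion}
	Let $\Gamma$ be a Kleinian group and let $m$ be a $\Gamma$-invariant Radon measure on $V$, not necessarily ergodic. If $\pi(v)$ is a good point of $\C$ for $m$-a.e.\ $v$, then $m$ is $\Cs$-quasi-invariant.
\end{thm}

For ergodic $m$ this statement is a case of \cite[Corollary 1.4]{LL}, and our contribution is its proof. The argument in \cite{LL} relies on Hochman's ratio ergodic theorem \cite{Hochman}. It has to control orbit averages over off-center balls, to which that theorem does not directly apply. It yields quasi-invariance under the complex lengths of loxodromic elements of the limit, and one must then know that these generate a dense subgroup of $MA$.

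We instead zoom in on $m$ at a Lebesgue point $\xi$ of its conditional measures on the fibers of $\pi$. The limit is a \emph{product} measure, locally invariant under the limit group. A matrix with bottom row $(c,d)$ multiplies the fiber over $z$ by $cz+d$. Hence the conditional measure at $\xi$ is preserved, up to a constant, by all the scalars $cz+d$ with $z$ in a piece of the limit set. No proper closed subgroup of $\Cs$ contains such a set.

\subsection{Related arguments}
Blowing up at a Lebesgue point while passing to a geometric limit is a standard method in quasiconformal rigidity, where it is applied to invariant line fields; see McMullen \cite[Chapter 2]{McMullen}. Blow-ups of measures are the tangent measures of Preiss \cite{Preiss}. The view of $m$ as an invariant measure of a skew product, to be studied through its stabilizer in the fiber group, follows \cite{ANSS,Sarig2004}. Choi and Kim \cite{CK1,CK2} have proved quasi-invariance without ergodic theorems by a different method and in much more general spaces. They assume recurrence of the geodesic rays, possibly after passing to a larger group, whereas Theorem \ref{thm_main} must also deal with rays escaping through an arbitrary degenerate end.

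The geometric half of our proof, Proposition \ref{prop_good}, is a shortened form of Landesberg's argument in \cite[\S3]{Landesberg}. It still depends on the Tameness Theorem, but it needs neither relative compact cores nor ends. Since Theorem \ref{thm_criterion} does not assume ergodicity, we also do not need to construct ergodic lifts to a torsion-free cover.

\subsection{Structure of the paper}
In \S\ref{sec_geometry} we quote three theorems on hyperbolic $3$-manifolds and deduce that non-parabolic limit points are good. Theorems \ref{thm_main} and \ref{thm_criterion} are proved in \S\ref{sec_proof}.

\section{Geometric limits of finitely generated Kleinian groups}\label{sec_geometry}

Throughout this section $\Gamma$ is a finitely generated torsion-free Kleinian group whose limit set $\Lambda$ is not contained in a circle. Let $\M=\Gamma\backslash\Hspace$, let $\hull\subseteq\Hspace$ be the convex hull of $\Lambda$, and for $x\in\Hspace$ put
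\[ \inj(x)=\tfrac12\min\{d(x,\gamma x):\gamma\in\Gamma\smallsetminus\{e\}\}. \]
For the elementary theory of Kleinian groups we refer to \cite{MT}.

\subsection{The thin part and the convex core}
The first result we quote is the thick/thin decomposition, see \cite[\S4.5]{Thurston}.

\begin{thm}[Margulis]\label{thm_Margulis}
	There is $\epsilon_0>0$ such that each component of the set $\{x\in\Hspace:\inj(x)<\epsilon_0\}$ is either a horoball based at a parabolic fixed point, or a tube with relatively compact image in $\M$.
\end{thm}

The second is a standard form of the Ahlfors finiteness theorem \cite{Ahlfors}. The boundary of the convex core $\Gamma\backslash\hull$ is a hyperbolic surface of finite area, whose cusps run out the cusps of $\M$; see \cite[Theorems 4.93 and 4.108]{Kapovich}. In particular:

\begin{thm}[Ahlfors]\label{thm_Ahlfors}
	For every $\delta>0$, the set $\{y\in\partial\hull:\inj(y)\ge\delta\}$ has compact image in $\M$.
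\end{thm}

\subsection{Tameness}
By the theorem of Agol \cite{Agol} and Calegari--Gabai \cite{CG}, $\M$ is homeomorphic to the interior of a compact manifold. Thus \cite[Corollary A]{Canary} applies to $\M$ and gives the third result.

\begin{thm}[Canary]\label{thm_Canary}
	There is $\kappa<\infty$ such that $\inj\le\kappa$ on $\hull$.
\end{thm}

\subsection{Good points}

\begin{prop}\label{prop_good}
	Every $\xi\in\Lambda\cap\C$ which is not a parabolic fixed point is good for $\Gamma$.
\end{prop}

\begin{proof}
	Consider the vertical ray $(\xi,r)$ as $r\to0$. If $\inj$ tended to $0$ along it, the ray would eventually stay in one of the components in Theorem \ref{thm_Margulis}. This is impossible: $\inj$ is bounded below on a tube, and a horoball containing the ray would be based at $\xi$. So there are $\epsilon>0$ and $r_n\to0$ such that the points $x_n=(\xi,r_n)$ satisfy $\inj(x_n)\ge\epsilon$.

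	The isometry $T_n=T_{\xi,r_n}$ takes $x_n$ to $o=(0,1)$. Pass to a subsequence along which $\Gamma_n=T_n\Gamma T_n^{-1}$ converges geometrically to a group $\Sigma$. Every non-trivial element of $\Gamma_n$ moves $o$ by at least $2\epsilon$. Hence $\Sigma$ is discrete, and a limit of non-trivial elements $g_n\in\Gamma_n$ is non-trivial. After passing to a further subsequence, we are in one of two cases.

	\emph{Case 1: there are $R<\infty$ and $y_n\in\partial\hull$ with $d(x_n,y_n)\le R$.}
	If some $\gamma\ne e$ in $\Gamma$ moves $y_n$ by at most $1/N$, then $x_n,\gamma x_n,\dots,\gamma^Nx_n$ are $2\epsilon$-separated points within distance $R+1$ of $y_n$. This bounds $N$ in terms of $R$ and $\epsilon$, so $\inj(y_n)$ is bounded away from $0$. By Theorem \ref{thm_Ahlfors} there are $\gamma_n\in\Gamma$ for which the points $\gamma_n^{-1}x_n=(T_n\gamma_n)^{-1}o$ are bounded. A subsequence of $T_n\gamma_n$ therefore converges to some $h\in G$. Then $\Sigma=h\Gamma h^{-1}$, and its limit set $h\Lambda$ lies in no circle.

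	\emph{Case 2: $d(x_n,\partial\hull)\to\infty$, or $\partial\hull$ is empty.}
	Since $\xi\in\Lambda$, the ray is asymptotic to a geodesic in $\hull$, so $d(x_n,\hull)\to0$. It follows that $\hull$ contains balls about $x_n$ with radii tending to infinity. Thus, for any fixed $y\in\Hspace$, we have $T_n^{-1}y\in\hull$ for large $n$. By Theorem \ref{thm_Canary}, some non-trivial $g_n\in\Gamma_n$ moves $y$ by at most $2\kappa$. Taking an accumulation point, we find that every $y\in\Hspace$ is moved by at most $2\kappa$ by a non-trivial element of $\Sigma$.

	Suppose that $\Sigma$ has a non-empty domain of discontinuity. Choose a point of it with trivial stabilizer; all but countably many will do. This point has a neighborhood in $\Hspace\cup\Chat$ which is disjoint from its non-trivial $\Sigma$-translates. That neighborhood contains hyperbolic balls of every radius, a contradiction. So the limit set of $\Sigma$ is $\Chat$.
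\end{proof}

\section{Proof of Theorem \ref{thm_main}}\label{sec_proof}

We first reduce the main theorem to Theorem \ref{thm_criterion}, and then prove the latter.

\begin{mainagain}
	If $\Gamma<G$ is a finitely generated Zariski dense Kleinian group, then every $U$-e.i.r.m.\ $\mu$ on $G/\Gamma$ is trivial or $MA$-quasi-invariant.
\end{mainagain}

\begin{proof}
	Let $m$ be the measure on $V$ corresponding to $\mu$ as in \S\ref{subsec_linear}. Let $Z\subseteq\Chat$ be the union of the domain of discontinuity of $\Gamma$ and its set of parabolic fixed points. By ergodicity, $\pi^{-1}(Z)$ is null or conull.

	Suppose that it is null. Only countably many fibers of $\pi$ have positive measure, so after a conjugation we may assume that $\pi^{-1}(\infty)$ is null as well. By Selberg's lemma, $\Gamma$ has a torsion-free subgroup $\Gamma'$ of finite index. This subgroup is finitely generated, and has the same limit set and parabolic fixed points as $\Gamma$. The limit set lies in no circle, because a Zariski dense group is non-elementary and preserves no circle. By Proposition \ref{prop_good}, Theorem \ref{thm_criterion} applies to $\Gamma'$ and $m$. Hence $\mu$ is $MA$-quasi-invariant.

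	Suppose now that $\pi^{-1}(Z)$ is conull. We check that each $v\in\pi^{-1}(Z)$ is isolated in $\Gamma v$. Let $\gamma_nv\to v$ with $\gamma_n\in\Gamma$. If $\pi(v)$ is in the domain of discontinuity, then the $\gamma_n$ take finitely many values. Otherwise $\Gamma$ contains, for some $t\ne0$, the unipotent map
	\[ P_v:x\mapsto x+t\det(v,x)\,v . \]
	Then $\gamma_nP_v\gamma_n^{-1}=P_{\gamma_nv}\to P_v$. By discreteness $P_{\gamma_nv}=P_v$ for large $n$, which means that $\gamma_nv=\pm v$. In both cases $\gamma_nv=v$ for large $n$, as required.

	By ergodicity, $\overline{\Gamma v}=\supp m$ for almost every $v$. Any such $v$ in $\pi^{-1}(Z)$ is an isolated point of $\supp m$, hence an atom. So $m$ is a multiple of the counting measure on $\Gamma v$. This orbit is locally finite because $m$ is Radon, and therefore $\mu$ is trivial.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm_criterion}]
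	Give the vector $(zw,w)\in V$ the coordinates $(z,w)$. This identifies the conull open set $\pi^{-1}(\C)$ with $\C\times\Cs$. Scalars act on $w$ alone, and a matrix $g\in\SL_2(\C)$ with bottom row $(c,d)$ acts by
	\begin{equation}\label{eq_action}
		g(z,w)=\bigl(gz,(cz+d)w\bigr)\qquad\text{when } gz\ne\infty .
	\end{equation}
	We let $T_{\xi,r}$ act by $(z,w)\mapsto(T_{\xi,r}z,w)$. This is the restriction of a linear automorphism of $\C^2$, so $(T_{\xi,r})_*m$ is invariant under $T_{\xi,r}\Gamma T_{\xi,r}^{-1}$. Convergence of measures will mean convergence against continuous functions of compact support.

	\medskip
	\emph{Step 1: a Lebesgue point.}
	Write
	\[ m=\int_\C\delta_z\otimes m_z\,d\nu(z), \]
	where $\nu$ is a finite measure on $\C$ and the $m_z$ are non-zero Radon measures on $\Cs$. (Multiply $m$ by a positive continuous integrable function, disintegrate the resulting finite measure, and divide again.) For $f\in C_c(\Cs)$ the function $z\mapsto m_z(f)$ is locally $\nu$-integrable. Write $B(\xi,r)$ for the closed disc of radius $r$ about $\xi$. The Lebesgue differentiation theorem holds for every Radon measure on the plane \cite[\S1.7]{EG}, so for $\nu$-a.e.\ $\xi\in\supp\nu$,
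	\begin{equation}\label{eq_Lebesgue}
		\lim_{r\to0}\frac1{\nu(B(\xi,r))}\int_{B(\xi,r)}|m_z(f)-m_\xi(f)|\,d\nu(z)=0 .
	\end{equation}
	The exceptional set can be chosen independently of $f$. Indeed, it is enough to treat a countable family in $C_c(\Cs)$ which contains, for each $f$, functions $f_0,f_1,f_2,\dots$ with $|f-f_k|\le f_0/k$ for all $k\ge1$.

	Fix a good point $\xi\in\supp\nu$ at which \eqref{eq_Lebesgue} holds for all $f$. Put $\eta=m_\xi$ and
	\[ H=\{\lambda\in\Cs:\lambda_*\eta\text{ is a constant multiple of }\eta\}. \]
	This is a closed subgroup of $\Cs$, since $\lambda\mapsto\lambda_*\eta$ is continuous. We will show that $H=\Cs$. Then almost every $m_\xi$ is $\Cs$-quasi-invariant, and hence so is $m$.

	\medskip
	\emph{Step 2: the blow-up.}
	Let $T_n=T_{\xi,r_n}$ and $\Sigma=\lim T_n\Gamma T_n^{-1}$ be as in the definition of a good point, and let $\Lambda_\Sigma$ be the limit set of $\Sigma$. Being non-elementary, $\Sigma$ contains a loxodromic element $\sigma$ which does not fix $\infty$. Its bottom row $(c,d)$ then has $c\ne0$. Let $p\in\Lambda_\Sigma\cap\C$ be its attracting fixed point, and let $D$ be an open disc centered at $0$ and containing $p$.

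	The sets $B_n=T_n^{-1}\overline D$ are closed discs centered at $\xi$ with radii tending to $0$. Put
	\[ \tau_n=\frac{(T_n)_*(\nu|_{B_n})}{\nu(B_n)},\qquad \theta_n=\frac{(T_n)_*m}{\nu(B_n)} . \]
	Along a subsequence, $\tau_n$ converges to a probability measure $\tau$ on $\overline D$. For $\varphi\in C(\overline D)$ and $f\in C_c(\Cs)$, \eqref{eq_Lebesgue} gives
	\begin{align*}
		\int_{\overline D\times\Cs}\varphi(z)f(w)\,d\theta_n
		&=\frac1{\nu(B_n)}\int_{B_n}\varphi(T_nz)\,m_z(f)\,d\nu(z)\\
		&=\tau_n(\varphi)\,\eta(f)+o(1).
	\end{align*}
	So the restrictions of $\theta_n$ to $\overline D\times\Cs$, which is a closed subset of $V$, converge to the product measure
	\[ \theta=\tau\otimes\eta . \]

	Let $g\in\Sigma$, and choose matrices $g_n\in T_n\Gamma T_n^{-1}$ converging to $g$. Let $F\in C_c(V)$ be non-negative and supported in $D\times\Cs$. The functions $F\circ g_n$ converge uniformly to $F\circ g$, and their supports lie in a fixed compact subset of $V$. Since $g_n$ preserves $\theta_n$,
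	\[ \int_{\overline D\times\Cs}F\circ g_n\,d\theta_n\le\int_VF\circ g_n\,d\theta_n=\int_{\overline D\times\Cs}F\,d\theta_n . \]
	In the limit, $\theta(F\circ g)\le\theta(F)$. Therefore
	\begin{equation}\label{eq_sub}
		\theta(g^{-1}E)\le\theta(E)\qquad\text{for all $g\in\Sigma$ and all Borel }E\subseteq D\times\Cs .
	\end{equation}
	Equality holds if $g^{-1}E$ also lies in $D\times\Cs$, as we see by applying \eqref{eq_sub} to the element $g^{-1}$ and the set $g^{-1}E$.

	\medskip
	\emph{Step 3: $H$ contains a piece of the limit set.}
	First, $\Lambda_\Sigma\cap D\subseteq\supp\tau$. To see this, let $O\subseteq D$ be an open set meeting $\Lambda_\Sigma$. The closure of every $\Sigma$-orbit in $\Chat$ contains $\Lambda_\Sigma$, so some $g\in\Sigma$ maps a point of $\supp\tau$ into $O$. Then $\tau(g^{-1}O)>0$, and \eqref{eq_sub} with $E=O\times\Cs$ gives $\tau(O)>0$.

	Next, let $W=D\cap\sigma^{-1}D$, an open neighborhood of $p$. Take a point $z_0\in\Lambda_\Sigma\cap W$ and a disc $B\subseteq W$ centered at $z_0$. Apply the equality case of \eqref{eq_sub} to $g=\sigma$ and $E=\sigma B\times J$, for every Borel set $J\subseteq\Cs$. By \eqref{eq_action}, the result is an identity of measures on $\Cs$:
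	\[ \int_B(cz+d)_*\eta\;d\tau(z)=\tau(\sigma B)\,\eta . \]
	Divide by $\tau(B)>0$ and shrink $B$ to $z_0$. The left side converges to $(cz_0+d)_*\eta$ by continuity, while the right side remains a multiple of $\eta$. Hence
	\begin{equation}\label{eq_piece}
		cz_0+d\in H\qquad\text{for all }z_0\in\Lambda_\Sigma\cap W .
	\end{equation}

	\medskip
	\emph{Step 4: $H=\Cs$.}
	If not, the closed subgroup $H$ is an embedded submanifold of $\Cs$ of real dimension at most one. Since $c\ne0$, \eqref{eq_piece} shows that near $p$ the set $\Lambda_\Sigma$ lies on a smooth embedded arc through $p$. Pass to a M\"obius coordinate in which $p=0$ and $\sigma(z)=\omega z$, with $0<|\omega|<1$. Let $z_1,z_2\in\Lambda_\Sigma\smallsetminus\{0,\infty\}$. As $k\to\infty$, the points $\omega^kz_1$ and $\omega^kz_2$ of $\Lambda_\Sigma$ tend to $0$ along the arc, so the real lines they span both tend to its tangent line. Their ratio is the constant $z_1/z_2$, which must therefore be real. Thus $\Lambda_\Sigma$ lies in the circle $\R z_2\cup\{\infty\}$, contrary to the choice of $\Sigma$.
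\end{proof}

\end{document}
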